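\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Fiorilli's bias for primes in a fixed residue class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiorilli showed that if $|a|$ is $1$ or a prime power, then the progressions
$a \bmod q$ have a deficit of primes on average over $q\leq x/M$. We give a
short proof of his asymptotic formula, in which Stirling's formula takes the
place of contour integration and of subconvexity bounds for $\zeta(s)$. The
proof gives unconditionally the error term $O(M^{-1/2+\epsilon})$, which he
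obtained under Lindel\"of's hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

For fixed coprime integers $a$ and $q$, the difference
$$\psi(x;q,a)-\psi(x)/\phi(q)$$
is $o(x)$, so that to first order no reduced residue class is favoured by the
primes. Suppose now that $a$ stays fixed and that this difference is averaged
over moduli $q$ going almost up to $x$. Fiorilli \cite{F1} discovered that the
outcome is governed by the number $\omega(a)$ of distinct primes dividing $a$.

Our purpose is to give a simpler proof of his result \cite[Theorem 1.1]{F1}. We
obtain it in the following sharper form.

\begin{theorem}
\label{main}
Let $a\neq 0$ be an integer, let $B,\epsilon>0$, and put
$\delta_a:=\phi(|a|)/|a|$. For $x\geq 3$ and $1\leq M\leq (\log x)^B$,
\begin{equation}
\label{eq main}
\frac{M}{\delta_a x}\sum_{\substack{q\leq x/M\\ (q,a)=1}}
\left(\psi(x;q,a)-\Lambda(a)-\frac{\psi(x)}{\phi(q)}\right)
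=\mu(a,M)+O_{a,B,\epsilon}\left(M^{-\frac12+\epsilon}\right),
\end{equation}
where
$$\mu(a,M):=\begin{cases}
-\frac12\log M-C_5 &\text{ if } a=\pm1,\\
-\frac12\log p &\text{ if } a=\pm p^e,\ e\geq 1,\\
0 &\text{ if } \omega(a)\geq2,
\end{cases}$$
and, in the notation of \cite{F1},
$$C_5:=\frac12\left(\log 2\pi+\gamma+1+\sum_p\frac{\log p}{p(p-1)}\right).$$
\end{theorem}

\begin{remark}
In \cite{F1} the exponent $\frac12$ requires Lindel\"of's hypothesis, and the
unconditional exponent is $\frac{205}{538}$. The latter was raised to
$\frac{171}{448}$ in \cite{DF}.
\end{remark}

\begin{remark}
Like the original proof, ours quotes two earlier theorems on primes, which are
stated in Section \ref{past}. The deeper of the two serves only to discard the
smaller moduli, and the case we use is itself implied by \eqref{eq main} (see
Remark \ref{necessary}). Beyond them we need only Euler's summation formula, the
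expansion of the harmonic sum and Stirling's formula. No result of \cite{F1} is
assumed.
\end{remark}

\section{Past Results}
\label{past}

For very small moduli we have the following classical estimate (see
\cite[Section 11.3]{MV}), which includes the prime number theorem as the case
$r=1$.

\begin{theorem}[Siegel, Walfisz]
\label{SW}
Let $A,D>0$. Uniformly for $r\leq(\log x)^D$, $(r,a)=1$ and $0\leq y\leq 2x$,
$$\psi(y;r,a)=\frac y{\phi(r)}+O_{A,D}\left(\frac x{(\log x)^A}\right).$$
\end{theorem}

For large moduli and fixed $a$, an upper bound on average was found
independently by Fouvry \cite{Fo} and by Bombieri, Friedlander and Iwaniec. We
quote the case $R=1$ of \cite[Theorem 9]{BFI}.

\begin{theorem}[Bombieri, Friedlander, Iwaniec; Fouvry]
\label{BFI}
Let $a\neq0$ and $A>0$. There exists $D_0=D_0(A)$ such that for
$Q<x/(\log x)^{D_0}$,
$$\sum_{\substack{q\leq Q\\ (q,a)=1}}\left(\psi(x;q,a)-\frac x{\phi(q)}\right)
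\ll_{a,A}\frac x{(\log x)^A}.$$
\end{theorem}

The bias comes from the moduli which this theorem leaves out. Fiorilli
\cite{F1}, who starts from the refinement of Theorem \ref{BFI} due to
Friedlander and Granville \cite{FG}, treats these moduli by Hooley's divisor
switching \cite{Ho}. This leads him to a Riesz mean of $1/\phi(n)$, whose
evaluation is the central step of his paper. He factors two zeta functions out
of the generating series, applies a truncated Perron formula, moves the contour
and computes the residues at two poles. The remaining integral is bounded with
Huxley's subconvexity estimate \cite{Hu}. The extensions in \cite{F2},
\cite{F3} and \cite{DF} also rest on contour integration, with Bourgain's
estimate \cite{Bo} replacing Huxley's in \cite{DF}.

We borrow from \cite{F1} the splitting of the moduli, the use of divisor
switching and the factorization \eqref{factorization}. The difference lies in
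the treatment of the Riesz mean. We read the factorization as a convolution
identity, and this reduces all values of $a$ to one sum involving $\sigma(n)/n$,
which can be evaluated by hand.

The tools for this are familiar. Comparing $n/\phi(n)$ with $\sigma(n)/n$ is a
standard approach to Landau's sum $\sum 1/\phi(n)$; see Sitaramachandrarao
\cite{Si}. The device of making an estimate valid for all $y>0$, so that a
convolution need not be truncated, is used for instance by Ramar\'e \cite{Ra}.
Lemma \ref{lemma T} is an estimate of classical type, proved by a variant of
Dirichlet's hyperbola method; the companion sum $\sum_{n\leq y}\sigma(n)(1-y/n)$
was recently estimated by Bordell\`es and Daval \cite{BD}, using
Euler--Maclaurin summation. Finally, the exponent $\frac12$ has been reached
before, by complex analysis, for the related Riesz means of the Goldbach
singular series \cite{Va} and of $n/\phi(n)$ \cite{SS}.

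\section{Main results}

Theorem \ref{main} will be deduced from an asymptotic formula for the large
moduli, whose proof does not involve Theorem \ref{BFI}.

\begin{proposition}
\label{large moduli}
Fix $a\neq0$, $D>0$ and $0<\theta<\frac12$. For
$1\leq M\leq L\leq(\log x)^D$,
$$\sum_{\substack{x/L<q\leq x/M\\ (q,a)=1}}
\left(\psi(x;q,a)-\Lambda(a)-\frac{\psi(x)}{\phi(q)}\right)
=\delta_a x\left(\frac{\mu(a,M)}M-\frac{\mu(a,L)}L\right)
+O\left(\frac x{M^{1+\theta}}\right).$$
\end{proposition}

\section{Notation}

Throughout, $a\neq0$ and $0<\theta<\frac12$ are fixed. Implied constants may
depend on $a$, $\theta$ and the exponents $A,B,D$. We may assume that $x$ is
large, since our statements are trivial for bounded $x\geq3$. We write $\gamma$
for Euler's constant and $\{u\}$ for the fractional part of $u$. As usual,
$\psi(x;q,a)$ is the sum of $\Lambda(n)$ over $1\leq n\leq x$ with
$n\equiv a\bmod q$, and $\psi(x)$ is this sum for $q=1$. We set $\Lambda(a):=0$
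for $a<0$.

\begin{definition}
For $y>0$, and with all variables running over positive integers, let
\begin{align*}
h(y)&:=\sum_{m\leq y}\frac1m, &
T(y)&:=\sum_{km\leq y}\frac1k\left(\frac y{km}-1\right),\\
V(y)&:=\sum_{\substack{n\leq y\\ (n,a)=1}}\frac1{\phi(n)}, &
W(y)&:=\sum_{\substack{n\leq y\\ (n,a)=1}}\frac{y-n}{\phi(n)}.
\end{align*}
\end{definition}

We recall that for real $u\geq1$ and integers $N\geq1$,
\begin{gather}
\label{harmonic}
h(u)=\log u+\gamma+\frac{\frac12-\{u\}}u+O\left(\frac1{u^2}\right),\\
\label{stirling}
\log N!=N\log N-N+\frac12\log(2\pi N)+O\left(\frac1N\right).
\end{gather}

\section{Lemmas}

The first lemma does not involve $a$. It is important that it also holds for
$y<1$.

\begin{lemma}
\label{lemma T}
There is a constant $\beta$ such that for all $y>0$,
$$T(y)=y\big(\zeta(2)\log y+\beta\big)
+\frac12\big(\log(2\pi y)+\gamma+1\big)+O_\theta(y^{-\theta}).$$
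\end{lemma}

\begin{proof}
If $y<1$, then $T(y)=0$ and the main terms are
$\ll 1+|\log y|\ll y^{-\theta}$. We therefore suppose that $y\geq1$.

Define $R(u)$ for $u>0$ by
\begin{equation}
\label{def R}
\sum_{m\leq u}\left(\frac um-1\right)=u(\log u+\gamma-1)+R(u).
\end{equation}
The left hand side equals $uh(u)-u+\{u\}$. It is continuous, and has derivative
$h(u)$ away from the integers. Hence $R$ is continuous, and away from the
integers
\begin{equation}
\label{ode}
R'(u)=h(u)-\log u-\gamma,\qquad R(u)=uR'(u)+\{u\}.
\end{equation}
By \eqref{harmonic} we have
\begin{equation}
\label{size R}
R(u)=\frac12+O\left(\frac1u\right)\qquad(u\geq1),
\end{equation}
while $R(u)=u(1-\gamma-\log u)$ for $u<1$. In particular $R(0^+)=0$, and both
$R(u)$ and $uR'(u)$ are bounded on $(0,\infty)$.

Take $u=y/k$ in \eqref{def R}, divide by $k$ and sum over all $k\geq1$. With
$\beta:=\sum_k(\gamma-1-\log k)/k^2$, this gives
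$$T(y)=y\big(\zeta(2)\log y+\beta\big)+\sum_{k\geq1}F(k),
\qquad\text{where } F(t):=\frac1tR\left(\frac yt\right).$$
Let $N:=\lfloor\sqrt y\rfloor$ and $K:=y/N$, so that
$N\asymp K\asymp\sqrt y$. By \eqref{size R} and \eqref{harmonic},
\begin{equation}
\label{small k}
\sum_{k\leq K}F(k)=\frac12h(K)+O\left(\frac Ky\right)
=\frac12(\log K+\gamma)+O(y^{-1/2}).
\end{equation}
Since $R(u)$ and $uR'(u)$ are bounded, we have $F(t)\ll1/t$ and
$F'(t)\ll1/t^2$. Euler's summation formula then gives
\begin{equation}
\label{large k}
\sum_{k>K}F(k)=\int_K^\infty F(t)\,dt+O\left(\frac1K\right)
=\int_0^N\frac{R(u)}u\,du+O(y^{-1/2}).
\end{equation}
Finally, by \eqref{ode}, and then by \eqref{size R} and \eqref{stirling},
\begin{align*}
\int_0^N\frac{R(u)}u\,du&=R(N)+\int_0^N\frac{\{u\}}u\,du
=R(N)+N-\sum_{m\leq N}\log\frac Nm\\
&=\frac12+\frac12\log(2\pi N)+O(y^{-1/2}).
\end{align*}
As $KN=y$, the lemma follows on adding \eqref{small k} and \eqref{large k}.
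\end{proof}

The three cases of Theorem \ref{main} now come out of a single convolution.

\begin{lemma}
\label{lemma W}
There are constants $c_1,c_2,c_3$, depending only on $a$, such that for
$y\geq1$,
\begin{align}
\label{W}
W(y)&=y(c_1\log y+c_2)-\delta_a\mu(a,y)+O(y^{-\theta}),\\
\label{V}
V(y)&=c_1\log y+c_3+O(y^{-1/2}).
\end{align}
\end{lemma}

\begin{proof}
Comparing Euler factors, we have for $s>1$ that
\begin{equation}
\label{factorization}
\sum_{(n,a)=1}\frac n{\phi(n)}n^{-s}
=\zeta(s)\prod_{p\mid a}(1-p^{-s})\prod_{p\nmid a}\left(1+\frac{p^{-s}}{p-1}\right)
=\zeta(s)\zeta(s+1)G(s),
\end{equation}
where
$$G(s)=\sum_{d\geq1}\frac{g(d)}{d^s}:=\prod_{p\mid a}(1-p^{-s})(1-p^{-s-1})
\prod_{p\nmid a}\left(1+\frac{p^{-s}-p^{-2s}}{p(p-1)}\right).$$
This series and this product converge absolutely and uniformly for
$\Re s\geq-\theta$, because $\theta<\frac12$ and so
\begin{equation}
\label{convergence}
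\sum_{d\geq1}|g(d)|d^\theta=\prod_{p\mid a}(1+p^\theta)(1+p^{\theta-1})
\prod_{p\nmid a}\left(1+\frac{p^\theta+p^{2\theta}}{p(p-1)}\right)<\infty.
\end{equation}
By \eqref{factorization}, the sum $\sum_{dkm=n}g(d)/k$ equals $n/\phi(n)$ if
$(n,a)=1$, and vanishes otherwise. Multiplying by $y/n-1$, respectively by
$1/n$, and summing over $n\leq y$, we get
$$W(y)=\sum_{d\geq1}g(d)\,T\left(\frac yd\right),\qquad
V(y)=\sum_{d,k\geq1}\frac{g(d)}{dk^2}\,h\left(\frac y{dk}\right).$$

In the second identity we insert $h(u)=\log u+\gamma+O(u^{-1/2})$, which holds
for all $u>0$. This proves \eqref{V}, with $c_1:=\zeta(2)G(1)$. In the first we
insert Lemma \ref{lemma T}. By \eqref{convergence} we obtain, with the same
$c_1$,
$$W(y)=y(c_1\log y+c_2)+\frac12G(0)\big(\log(2\pi y)+\gamma+1\big)
+\frac12G'(0)+O(y^{-\theta}).$$

At $s=0$, the factor of $G$ at a prime $p\nmid a$ has value $1$ and derivative
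$\frac{\log p}{p(p-1)}$, whereas the factor at a prime $p\mid a$ has value $0$
and derivative $(1-\frac1p)\log p$. Therefore
$$\big(G(0),G'(0)\big)=\begin{cases}
\big(1,\sum_p\frac{\log p}{p(p-1)}\big) &\text{ if } a=\pm1,\\
(0,\delta_a\log p) &\text{ if } a=\pm p^e,\\
(0,0) &\text{ if } \omega(a)\geq2,
\end{cases}$$
and \eqref{W} follows in each case.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Proposition \ref{large moduli}]
Let $A>0$, and take $x$ so large that $x/L>|a|$. For $q>x/L$, the positive
integers $n\neq a$ in the class $a\bmod q$ are the numbers $n=a+qr$ with
$r\geq1$. Thus
$$S:=\sum_{\substack{x/L<q\leq x/M\\ (q,a)=1}}\big(\psi(x;q,a)-\Lambda(a)\big)
=\sum_{\substack{x/L<q\leq x/M,\ r\geq1\\ (q,a)=1,\ a+qr\leq x}}\Lambda(a+qr).$$
In the last sum we replace the conditions $(q,a)=1$, $a+qr\leq x$ by the
conditions $(r,a)=1$, $qr\leq x$. A non-zero term is gained or lost only if
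$n=a+qr\leq x+|a|$ is a power of a prime dividing $a$, or if $|n-x|\leq|a|$.
There are $O(\log x)$ such $n$. Each arises from $O(\sqrt x)$ pairs $(q,r)$,
since $qr=n-a$. The replacement therefore costs $O(\sqrt x(\log x)^2)$.

For a given $r$, the number $n$ now runs over the class $a\bmod r$ in the
interval
$$a+\frac{xr}L<n\leq a+x\min\left(1,\frac rM\right).$$
This interval is empty if $r\geq L$. Otherwise its length is
$x(1-\frac rL)-x\max(0,1-\frac rM)$. Applying Theorem \ref{SW} to each $r<L$
coprime to $a$, with $A+D$ in place of $A$, we find that
$$S=x\left(\frac{W(L)}L-\frac{W(M)}M\right)+O\left(\frac x{(\log x)^A}\right).$$
On the other hand, \eqref{V} and the prime number theorem give
$$\psi(x)\big(V(x/M)-V(x/L)\big)
=c_1x\log\frac LM+O\left(\frac x{(\log x)^A}\right).$$
The sum in the proposition is the difference of these two quantities, namely
\begin{equation}
\label{difference}
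x\left(\frac{W(L)}L-c_1\log L\right)-x\left(\frac{W(M)}M-c_1\log M\right)
+O\left(\frac x{(\log x)^A}\right).
\end{equation}
We take $A=2D$ and apply \eqref{W} to both brackets. The constant $c_2$ cancels,
and what remains is the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\epsilon<\frac12$. Put $\theta:=\frac12-\epsilon$ and
$A:=2B$, fix $D>\max(A,D_0(A))$, and let $L:=(\log x)^D\geq M$.

By Theorem \ref{BFI} and the prime number theorem, the moduli $q\leq x/L$
contribute
$$\ll\frac x{(\log x)^A}+\Lambda(a)\frac xL+|\psi(x)-x|\,V(x)
\ll\frac x{(\log x)^A}$$
to the sum in \eqref{eq main}. The other moduli are covered by Proposition
\ref{large moduli}, in which $\mu(a,L)/L\ll(\log x)^{-A}$. Since
$(\log x)^{-A}\leq M^{-2}$, the whole sum equals
$$\frac{\delta_ax}M\,\mu(a,M)+O\left(\frac x{M^{1+\theta}}\right),$$
as required.
\end{proof}

\section{Concluding remarks}

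\begin{remark}
\label{necessary}
Theorem \ref{BFI} was used once, with $Q=x/(\log x)^D$ and $D>A$. Conversely,
\eqref{eq main} with $M=(\log x)^D$ and the prime number theorem show that for
this $Q$ the sum in Theorem \ref{BFI} is
$\ll x\log\log x/(\log x)^D\ll x/(\log x)^A$. Hence every proof of Fiorilli's
theorem must either quote or establish the bound that we quoted. We claim no
simplification of the proof of that bound.
\end{remark}

\begin{remark}
For bounded $M$ the argument gives more than \eqref{eq main}. In the last proof,
take any $A\geq B$, and apply \eqref{W} to the first bracket of
\eqref{difference} only. The sum in \eqref{eq main} is then seen to be
$$x\left(c_1\log M+c_2-\frac{W(M)}M\right)+O\left(\frac x{(\log x)^A}\right).$$
For fixed $a$ this is the formula of \cite[Proposition 6.1]{F1}, and it holds
for real $M$ with no additional error term.
\end{remark}

\begin{remark}
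We have kept $a$ fixed, as in \cite[Theorem 1.1]{F1}, but the dependence on $a$
in Lemma \ref{lemma W} can be read off from \eqref{convergence}. The error term
in \eqref{W} is at most
$$y^{-\theta}\prod_{p\mid a}(1+p^\theta)(1+p^{\theta-1})$$
times a constant depending only on $\theta$. Applying this with $a$ replaced by
the product of its prime factors up to $y$ gives the uniform estimate
\cite[Lemma 5.9]{F1}, with $\frac12$ in place of $\frac{205}{538}$. Contour
integration can thus be removed from that lemma also when $a$ varies with $x$.
\end{remark}

\end{document}
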